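\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\syl#1#2{{\rm Syl}_{#1}(#2)}

\begin{document}

\title[Nilpotent blocks of $p$-solvable groups]
{Nilpotent blocks of $p$-solvable groups and almost $p$-rational characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nilpotent blocks, $p$-solvable groups, Glauberman correspondence,
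picky $p$-elements}
\subjclass[2010]{Primary 20C15, 20C20}

\begin{abstract}
Lyons, Mart\'inez, Navarro and Tiep have conjectured that a $p$-block is
nilpotent exactly when its almost $p$-rational characters of height zero all
have the same degree. We prove this for $p$-solvable groups and every prime
$p$. More strongly, every non-nilpotent block of such a group contains an
almost $p$-rational character of height zero that is reducible modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

The nilpotent blocks of Brou\'e and Puig \cite{BP} are defined by a local
condition. Lyons, Mart\'inez, Navarro and Tiep have proposed a way of
recognizing them from a small part of the character table. A character is
{\it almost $p$-rational} if its values lie in a cyclotomic field $\Q_n$ with
$n$ not divisible by $p^2$. Conjecture F of \cite{LMNT} states that a $p$-block
is nilpotent if and only if its almost $p$-rational irreducible characters of
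height zero have the same degree. It sharpens the conjecture of Malle and
Navarro \cite{MN}, in which all the characters of height zero are used. We
prove Conjecture F for $p$-solvable groups, and we obtain it from a stronger
criterion, condition (c) below.

\begin{thmA}
Let $p$ be any prime and let $B$ be a $p$-block of a finite $p$-solvable group.
Then the following are equivalent.
\begin{enumerate}[(a)]
\item $B$ is nilpotent.
\item The almost $p$-rational characters of height zero in $\Irr(B)$ have the
same degree.
\item Every almost $p$-rational character of height zero in $\Irr(B)$ is
irreducible modulo $p$.
\end{enumerate}
\end{thmA}

Murai \cite[Theorem 1.3]{Mu} showed that a principal block is nilpotent if all
its characters of height zero are irreducible modulo $p$. For $p$-solvable
groups, Theorem A extends this to every block. It also answers, for these
groups, a question of Kessar, Linckelmann and Navarro \cite[Remark 1.3]{KLN}.
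(The ring $\OO$ is introduced in Section 2.)

\begin{corB}
Let $B$ be a block algebra of $\OO G$, where $G$ is $p$-solvable, and let $e$
be the sum of the central idempotents of the characters of height zero in
$\Irr(B)$. Then $Be$ is Morita equivalent to a commutative $\OO$-algebra if and
only if $B$ is nilpotent.
\end{corB}

One step of the proof resembles the idea behind the work of Moret\'o, Navarro and Rizo
\cite{MNR} on {\it picky} elements, the $p$-elements that lie in only one Sylow
$p$-subgroup. There, values at a picky element are transported through the
Glauberman correspondence, and the resulting formula is shown to survive
induction from stabilizers. In the simplest situation, a $p$-element $x$ acts
on a $p'$-group $K$, and $Z=\cent Kx$ is central in $K$. Let
$\lambda\in\Irr(Z)$. Every $x$-invariant subgroup $J$ with $Z\le J\le K$ has
just one $x$-invariant irreducible character over $\lambda$, and its extensions
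are the only irreducible characters of $J\langle x\rangle$ over $\lambda$ that
do not vanish at $x$. So the single element $x$, summed over its
$J$-conjugates, detects the Glauberman correspondent of $\lambda$ in every $J$.
Picky elements need not exist, but in Theorem \ref{delta} we construct an
element of the modular group algebra that does the same job. We use it to prove
that certain block idempotents of stabilizers of vectors commute with each
other. The classification of finite simple groups is not needed. We do not
prove Conjecture F for arbitrary finite groups, and we indicate at the end of
the paper where $p$-solvability is used.

\medskip
For the conjecture of Malle and Navarro in the cases of principal blocks,
normal defect groups, abelian defect groups and quasi-simple groups, see
\cite{OT, MN, KM, Gr}. Its $p$-solvable case, which is contained in Theorem A,
leads in \cite{MN} to a question on large orbits of linear groups that was
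partly answered by Dolfi and Navarro \cite{DN}. Our argument makes no use of
orbit sizes.

\section{Preliminaries}

Let $\OO$ be a large enough complete discrete valuation ring of characteristic
$0$ whose residue field $k$ is algebraically closed of characteristic $p$. We
usually identify a block of $G$ with its idempotent in $kG$. We write $\chi^0$
for the restriction of a character $\chi$ to the $p$-regular elements. If
$U\le G$ and $a\in kG$ is fixed by $U$, then $\Tr_U^G(a)=\sum_g a^g$, where $g$
runs over a right transversal of $U$ in $G$.

If $Q\le G$ is a $p$-subgroup, then $\Br_Q:(kG)^Q\to k\cent GQ$ is the Brauer
homomorphism. A block $b$ has a Sylow $p$-subgroup $P$ as a defect group if and
only if $\Br_P(b)\ne0$. It is {\it nilpotent} if $\norm G{Q,e}/\cent GQ$ is a
$p$-group whenever $Q$ is a $p$-subgroup and $e$ is a block of $\cent GQ$ with
$e\Br_Q(b)=e$. If $\lambda$ is an irreducible character of a $p'$-group $Z$,
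then $e_\lambda\in kZ$ is the corresponding block. When $Z\le\zent G$, a block
$b$ of $G$ {\it lies over} $\lambda$ if $be_\lambda=b$.

We shall rely on the following known results.

\begin{thm}\label{known}
Let $B$ be a block of a finite group $G$ with defect group $D$.
\begin{enumerate}[(a)]
\item $B$ is nilpotent if and only if its block algebra over $\OO$ is a full
matrix algebra over $\OO D$. In this case $B$ has a unique irreducible Brauer
character $\varphi$, and $\chi^0=\varphi$ for all $\chi\in\Irr(B)$ of height
zero.
\item If all the characters in $\Irr(B)$ have the same degree, then $B$ is
nilpotent.
\item If $G$ is $p$-solvable, then every irreducible Brauer character of $G$ is
$\chi^0$ for some $p$-rational $\chi\in\Irr(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite{BP}, \cite[Theorem 1.6]{P88} and \cite[Theorem 8.2]{P99}.
Part (b) is due to Okuyama and Tsushima \cite[Proposition 1 and Theorem 3]{OT},
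and (c) to Isaacs \cite[Corollaries 10.3 and 12.1]{Is84}.
\end{proof}

\begin{lem}\label{reduced}
Suppose that $G$ is $p$-solvable and that $Z=\oh{p'}G$ is central. Let
$\lambda\in\Irr(Z)$ and $R=\oh pG$. Then $\cent GR=Z\times\zent R$, and
$e_\lambda$ is a block of $G$ whose defect groups are the Sylow $p$-subgroups.
This block is nilpotent if and only if $G/Z$ is a $p$-group.
\end{lem}

\begin{proof}
The first assertion follows from the Hall--Higman lemma, and the second is
Fong's theorem \cite[Theorem 10.20]{N98}. Now $e_\lambda$ is also a
$G$-invariant block of $\cent GR$. If the block of $G$ is nilpotent, then
$G/\cent GR$ is a $p$-group, and so is $G/Z$. The converse is clear.
\end{proof}

Next we check that Fong's reductions respect almost $p$-rationality.

\begin{lem}\label{fong}
Let $B$ be a block of a $p$-solvable group $G$. Then there is a block
$\tilde B$ of a $p$-solvable group $\tilde G$ with the following properties.
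\begin{enumerate}[(a)]
\item $\oh{p'}{\tilde G}$ is central, and
$|\tilde G:\oh{p'}{\tilde G}|\le|G:\oh{p'}G|$.
\item $B$ and $\tilde B$ have isomorphic defect groups, and over $\OO$ the
algebra $B$ is a full matrix algebra over $\tilde B$.
\item The resulting bijection $\Irr(B)\to\Irr(\tilde B)$ preserves heights,
irreducibility modulo $p$ and almost $p$-rationality.
\end{enumerate}
In particular, $B$ is nilpotent if and only if $\tilde B$ is nilpotent.
\end{lem}

\begin{proof}
Apart from almost $p$-rationality, this is Fong's theory (see \cite{F} and
\cite[Section 6.8]{L}). We go through its two steps. Let $n=p^am$ be a multiple
of the orders of the groups involved, where $a\ge1$ and $p\nmid m$. Then
$\mathcal G={\rm Gal}(\Q_n/\Q_{pm})$ is a $p$-group, and a character is almost
$p$-rational exactly when $\mathcal G$ fixes it. Let $K=\oh{p'}G$ and let
$\theta\in\Irr(K)$ be covered by $B$. Notice that $\mathcal G$ fixes $\theta$.

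If $G_\theta<G$, we replace $B$ by its Fong--Reynolds correspondent in
$G_\theta$ and use induction on $|G:K|$. The bijection in this step is given by
the Clifford correspondence over $\theta$, which commutes with $\mathcal G$.

If $G_\theta=G$, there is a central extension $\hat G$ of $G$ by a cyclic
$p'$-group $Z_0$, containing $K$ as a normal subgroup with $K\cap Z_0=1$, such
that $\theta$ extends to $\hat G$. Let $\tilde G=\hat G/K$, so that
$\oh{p'}{\tilde G}=Z_0K/K$. For any extension $\hat\theta$ of $\theta$, the
equation $\chi=\hat\theta\tilde\chi$ defines the bijection from $\Irr(B)$ onto
the characters of a block $\tilde B$ of $\tilde G$. Since $p\nmid\theta(1)$,
there are extensions whose determinant has $p'$-order. They are permuted
regularly by the group of linear characters of $\tilde G$ of $p'$-order. Thus
their number is prime to $p$, and we may choose $\hat\theta$ fixed by
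$\mathcal G$. By Gallagher's theorem, $\mathcal G$ then fixes $\chi$ if and
only if it fixes $\tilde\chi$.

The last assertion follows from Theorem \ref{known}(a).
\end{proof}

Let $U\le X$ be finite groups. We say that a block $f$ of $U$ is {\it inducing
in $X$} if $ff^g=0$ for all $g\in X\setminus U$. This is the familiar situation
of the Fong--Reynolds theorem. The Glauberman correspondence is given by the
Brauer homomorphism \cite{Al}, and so part (b) below is a block version of its
compatibility with irreducible induction \cite{IN}.

\begin{lem}\label{inducing}
Let $f$ be a block of $U\le X$.
\begin{enumerate}[(a)]
\item If $f$ is inducing in $X$, then $\Tr_U^X(f)$ is a block of $X$, and the
simple modules of $f$ induce to simple modules of $X$.
\item Suppose that $f$ is inducing in $X$. Let $Q\le U$ be a $p$-subgroup, and
let $f_1$ be a block of $\cent UQ$ with $f_1\Br_Q(f)=f_1$. Then $f_1$ is
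inducing in $\cent XQ$.
\item Let $b$ be a block of $X$ with the same defect as $f$. Suppose that $f$
and $b$ have unique simple modules $S$ and $M$, and that $S^X\cong M$. Then $f$
is inducing in $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The summands $f^g$ of $b=\Tr_U^X(f)$ are orthogonal, so $b$ is a central
idempotent and $kXb=kXfkX$. Also $fgf=0$ for $g\notin U$, and hence
$fkXf=kUf$. Therefore induction is a Morita equivalence between $kUf$ and
$kXb$.

(b) Let $g\in\cent XQ\setminus U$. Then $f^g$ is fixed by $Q$, and
$$f_1f_1^g=f_1\Br_Q(f)\Br_Q(f)^gf_1^g=f_1\Br_Q(ff^g)f_1^g=0 .$$

(c) Let $c$ be the common order of the defect groups, $m=\dim S$ and
$n=\dim M=|X:U|m$. The only Cartan invariant of either block is $c$
\cite[Theorem 3.26]{N98}. Thus $\dim kUf=cm^2$ and $kXb\cong\Mat_n(A)$, where
$A$ is a local algebra of dimension $c$. Every composition factor of the
induced module $fkX$ is isomorphic to $M$, so $f=fb$. Let $r$ be the rank of
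$f$ as an idempotent of $\Mat_n(A)$. Then
$$rnc=\dim fkX=|X:U|cm^2=mnc ,$$
so $r=m$ and $\dim fkXf=cm^2=\dim kUf$. But $fkXf$ is the direct sum of $kUf$
and the span of the elements $fgf$ with $g\notin U$. Hence all of these
elements are zero.
\end{proof}

We finish this section with two facts on linear actions. The stabilizer in $X$
of a vector $v$ is denoted by $X_v$.

\begin{lem}\label{fixed}
Let $W$ be a finite $\F_pX$-module and let $P\le X$ be a $p$-subgroup. If a
$p'$-subgroup $J$ of $X$ is normalized by $P$ and centralizes $\cent WP$, then
$J$ centralizes $W$.
\end{lem}

\begin{proof}
We have $W=\cent WJ\oplus[W,J]$. The second summand is $P$-invariant and has no
nonzero $P$-fixed vector, so it is zero.
\end{proof}

\begin{lem}\label{local}
Let $C$ be a $p'$-group, and let $W$ be a finite $\F_pC$-module such that
$Z=\cent CW$ is central in $C$. Let $\lambda\in\Irr(Z)$. If $\eta^C$ is
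irreducible for all $v\in W$ and all $\eta\in\Irr(C_v|\lambda)$, then $C=Z$.
\end{lem}

\begin{proof}
Write $W=\Irr(A)$, where $A$ is the dual of $W$, and let $H=A\rtimes C$. Then
$\oh{p'}H=Z$, and $\Irr(H|\lambda)$ is a block by Lemma \ref{reduced}. Each of
its members has the form $\chi=(\hat v\eta)^H$, where $v\in W$, $\hat v$ is the
extension of $v$ to $AC_v$ that is trivial on $C_v$, and
$\eta\in\Irr(C_v|\lambda)$. Then $\chi_C=\eta^C$ is irreducible, and so is
$\chi^0$. The decomposition matrix of a block is indecomposable, so all these
characters have the same reduction modulo $p$, and hence the same degree. By
Theorem \ref{known}(b) and Lemma \ref{reduced}, $H/Z$ is a $p$-group.
\end{proof}

\section{The key result}

Throughout this section, $X$ is an arbitrary finite group, $Z$ is a central
$p'$-subgroup of $X$, $\lambda\in\Irr(Z)$ and $P\in\syl pX$.

Suppose for the moment that $\norm XP=P\times Z$, and let $PZ\le U\le X$. Then
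$e_\lambda$ is a primitive idempotent of $k\cent UP=k[\zent P\times Z]$. Hence
exactly one block $b_U$ of $U$ over $\lambda$ has defect group $P$, and
$$\Br_P(b_U)=e_\lambda .$$
We call the subgroup $U$ {\it inducing} in $X$ if $b_U$ is inducing in $X$. In
this case $\Tr_U^X(b_U)$ is a block over $\lambda$ whose product with $b_U$ is
$b_U$. So it is not killed by $\Br_P$, and
\begin{equation}\label{trace}
b_X=\Tr_U^X(b_U),\qquad b_Xb_U=b_U .
\end{equation}
The following theorem provides our substitute for a picky element. The point is
that $\delta$ does not depend on $U$.

\begin{thm}\label{delta}
Suppose that $\norm XP=P\times Z$. Then there exists $\delta\in(kX)^P$ such
that
$$\Tr_{PZ}^U(\delta)=b_U$$
for every inducing subgroup $U$ of $X$.
\end{thm}

\begin{proof}
We use induction on $|X|$. If $P=1$, then $X=Z$ and $\delta=e_\lambda$ will do.
Otherwise, choose $x\in\zent P$ of order $p$. We shall use twice that block
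idempotents, over $k$ or over $\OO$, are supported on $p$-regular elements
\cite[Corollary 3.8]{N98}.

Suppose first that $x\in\zent X$. The group $\bar X=X/\langle x\rangle$
satisfies the hypothesis, with $\bar Z$ identified with $Z$. Let
$\bar\delta$ be the element given by induction, and let $\pi:kX\to k\bar X$ be
the natural map. By \cite[Theorem 9.10]{N98}, we have $\pi(b_U)=b_{\bar U}$. In
particular, $\bar U$ is inducing in $\bar X$ whenever $U$ is inducing in $X$.
Let $\sigma:k\bar X\to kX$ be the linear map that sends each $p$-regular
element of $\bar X$ to its unique $p$-regular preimage, and all the other
elements of $\bar X$ to $0$. Then $\sigma$ commutes with conjugation, and
$\sigma(\pi(b_U))=b_U$. So $\delta=\sigma(\bar\delta)$ is fixed by $P$, and for
inducing $U$ we obtain
$$\Tr_{PZ}^U(\delta)=\sigma\big(\Tr_{\bar P\bar Z}^{\bar U}(\bar\delta)\big)
=\sigma(b_{\bar U})=b_U .$$

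Suppose now that $Y=\cent Xx<X$. Since $PZ\le Y$, induction gives an element
$\delta_1\in(kY)^P$ that works for $Y$. Let $U$ be inducing in $X$, and write
$U_1=\cent Ux$. The image under $\Br_P$ of
$b_{U_1}\Br_{\langle x\rangle}(b_U)$ is $e_\lambda\ne0$. Therefore
\begin{equation}\label{brauer}
b_{U_1}\Br_{\langle x\rangle}(b_U)=b_{U_1} ,
\end{equation}
and $U_1$ is inducing in $Y$ by Lemma \ref{inducing}(b). Define
$z_U=\Tr_{U_1}^U(xb_{U_1})\in\zent{kU}$. Since $U_1$ centralizes $x$, we have
\begin{equation}\label{zU}
\Tr_{PZ}^U(x\delta_1)=\Tr_{U_1}^U\big(x\,\Tr_{PZ}^{U_1}(\delta_1)\big)=z_U .
\end{equation}

We claim that $z_U=z_Ub_U$. Let $\hat b\in\OO U_1$ be the block idempotent that
lifts $b_{U_1}$. Then $\hat z=\Tr_{U_1}^U(x\hat b)$ is a central element of
$\OO U$ that lifts $z_U$. If $\chi\in\Irr(U)$, then
$$\chi(\hat z)=|U:U_1|\,\chi(x\hat b)
=|U:U_1|\sum_{\varphi\in{\rm IBr}(b_{U_1})}d^x_{\chi\varphi}\,\varphi(1) .$$
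By \eqref{brauer} and Brauer's second main theorem \cite[Theorem 5.2]{N98},
this is zero unless $\chi\in\Irr(b_U)$. As $\hat z$ is central, the claim
follows.

All this applies to $U=X$, and we let $z=z_X\in\zent{kXb_X}$. Since
$\norm XP\le Y$, the only coset of $Y$ in $X$ fixed by $P$ is $Y$ itself. Hence
$\Br_P(z)=\Br_P(xb_Y)=xe_\lambda$, and $z$ is not nilpotent. Thus $z$ has an
inverse $z^{-1}$ in the local algebra $\zent{kXb_X}$. We set
$$\delta=z^{-1}x\delta_1 .$$
Let $U$ be inducing. By \eqref{zU} and the transitivity of the trace,
$z=\Tr_U^X(z_U)$. If $g\notin U$, then $z_U^gb_U=z_U^gb_U^gb_U=0$. Therefore
$zb_U=z_U$. Using \eqref{zU} and \eqref{trace}, we conclude that
$$\Tr_{PZ}^U(\delta)=z^{-1}z_U=z^{-1}zb_U=b_Xb_U=b_U .\qedhere$$
\end{proof}

If $\zent P$ contains an element $x$ of order $p$ with $\cent Xx=PZ<X$, then
the construction gives $\delta=z^{-1}xe_\lambda$. Up to a central factor, this
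is the element $x$ of the situation described in the Introduction.

The next lemma rests on the first term of Jacobson's formula for the $p$-th
power of a sum.

\begin{lem}\label{commute}
Let $A$ be a $k$-algebra, let $W_1$ and $W_2$ be $\F_p$-vector spaces, and let
$F:W_1\times W_2\to A$ be $\F_p$-bilinear. Suppose that
$$F(v,a)^p=F(v,a)\quad\text{and}\quad[F(v,a),F(v,a')]=0$$
for all $v\in W_1$ and $a,a'\in W_2$. Then any two values of $F$ commute.
\end{lem}

\begin{proof}
Let $v,w\in W_1$ and $a,a'\in W_2$, and write
$$s=F(v,a),\quad s'=F(v,a'),\quad t=F(w,a'),\quad t'=F(w,a).$$
We want to show that $[s,t]=0$. Notice that $(\ad s)^p=\ad(s^p)=\ad s$.

If $c\in\F_p$, then $s+ct'=F(v+cw,a)$ is equal to its $p$-th power. Expanding
$(s+ct')^p=s^p+c^p(t')^p+\sum_{i=1}^{p-1}c^im_i$, where the $m_i\in A$ do not
depend on $c$, we see that $\sum_{i=1}^{p-1}c^im_i=0$ for all $c\in\F_p$. Hence
all the $m_i$ are zero. In particular,
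$$0=m_1=\sum_{j=0}^{p-1}s^jt's^{p-1-j}=(\ad s)^{p-1}(t') ,$$
and so $[s,t']=(\ad s)^p(t')=0$.

By hypothesis, $[s,s']=0$, $[t',t]=0$ and $[s+t',s'+t]=0$. It follows that
$[s,t]=[s',t']$. Since $s$ commutes with $s'$ and with $t'$, we obtain
$(\ad s)^2(t)=0$. Therefore $[s,t]=(\ad s)^p(t)=0$.
\end{proof}

We can now prove the result on which Theorem A depends.

\begin{thm}\label{key}
Let $W$ be a finite $\F_pX$-module with $\cent XW=Z$, and write
$W_0=\cent WP$. Assume the following.
\begin{enumerate}[(i)]
\item The blocks of $X$ over $\lambda$ with defect group $P$ are nilpotent.
\item For every $v\in W_0$, the blocks of $X_v$ over $\lambda$ with defect
group $P$ are inducing in $X$.
\end{enumerate}
Then $\norm XP=P\times Z$, and $U=\cent X{W_0}$ is inducing in $X$. If $X$ is
$p$-solvable, then $X=P\times Z$.
\end{thm}

\begin{proof}
Write $\cent XP=\zent P\times C$, where $C$ is a $p'$-group containing $Z$.
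Then $C$ acts on $W_0$, and $\cent C{W_0}=Z$ by Lemma \ref{fixed}. Let
$v\in W_0$ and $\eta\in\Irr(C_v|\lambda)$. The idempotent $e_\eta$ is a block
of $\cent{X_v}P=\zent P\times C_v$. Let $f$ be the block of $X_v$ such that
$e_\eta\Br_P(f)=e_\eta$. It lies over $\lambda$ and has defect group $P$, so it
is inducing in $X$. By Lemma \ref{inducing}(b), $e_\eta$ is inducing in
$\zent P\times C$, and by Lemma \ref{inducing}(a), $\eta^C$ is irreducible.
Lemma \ref{local} now gives $C=Z$. Consequently, $e_\lambda$ is a block of
$\cent XP$. It is invariant in $\norm XP$, so $\norm XP/\cent XP$ is a
$p$-group by (i). Hence $\norm XP=P\times Z$.

By (ii), the subgroup $X_v$ is inducing for every $v\in W_0$. We write $b_v$
for $b_{X_v}$, and we claim that the idempotents $b_v$ commute with each other.
Let $\delta$ be as in Theorem \ref{delta}. For $v\in W_0$ and
$a\in W^*={\rm Hom}(W,\F_p)$, define
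$$F(v,a)=\sum_g a(v^g)\,\delta^g\in kX ,$$
where $g$ runs over a right transversal of $PZ$ in $X$. This does not depend on
the transversal, because $PZ$ fixes $v$ and $\delta$, and $F$ is bilinear. Let
$T$ be a right transversal of $X_v$ in $X$. Collecting the terms according to
the cosets of $X_v$, we find that
$$F(v,a)=\sum_{t\in T}a(v^t)\,\Tr_{PZ}^{X_v}(\delta)^t
=\sum_{t\in T}a(v^t)\,b_v^t .$$
The $b_v^t$ are orthogonal idempotents and the coefficients lie in $\F_p$. Thus
$F$ satisfies the hypotheses of Lemma \ref{commute}, and all its values
commute. By \eqref{trace}, the sum of the $b_v^t$ is $b_X$. Since the vectors
$v^t$ are distinct, it follows that
$$b_v=b_X\prod_{a\in W^*}\Big(1-\big(F(v,a)-a(v)\big)^{p-1}\Big).$$
This proves the claim.

Consider the idempotent $e=\prod_{v\in W_0}b_v$. For each $v\in W_0$, we have
$e=b_veb_v\in kX_v$, because $b_vgb_v=0$ for $g\notin X_v$. Hence $e\in kU$.
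Every $b_v$ is fixed by $U$, so $e$ is central in $kU$. Also
$\Br_P(eb_U)=e_\lambda\ne0$, and therefore $eb_U=b_U$. It follows that
$b_U=b_Ub_v=b_vb_U$ for all $v\in W_0$. If $g\in X\setminus U$, we choose
$v\in W_0$ with $g\notin X_v$, and then
$$b_Ub_U^g=b_U\,b_vb_v^g\,b_U^g=0 .$$
So $U$ is inducing in $X$.

Finally, suppose that $X$ is $p$-solvable. The group $\oh{p'}U$ is normalized
by $P$ and centralizes $W_0$, so $\oh{p'}U=Z$ by Lemma \ref{fixed}. Then
$b_U=e_\lambda$ by Lemma \ref{reduced}. But $e_\lambda$ is central in $kX$, so
it can be inducing only if $U=X$. Thus $\oh{p'}X=Z$, and $X=P\times Z$ by (i)
and Lemma \ref{reduced}.
\end{proof}

\section{Proof of Theorem A}

The main implication of Theorem A is the following.

\begin{thm}\label{main}
Let $B$ be a block of a $p$-solvable group $G$. Suppose that $\chi^0$ is
irreducible for every almost $p$-rational $\chi\in\Irr(B)$ of height zero. Then
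$B$ is nilpotent.
\end{thm}

\begin{proof}
We work by induction on $|G:\oh{p'}G|$. By Lemmas \ref{fong} and \ref{reduced},
we may assume that $Z=\oh{p'}G$ is central and that $B=e_\lambda$ for some
$\lambda\in\Irr(Z)$. The characters of height zero in $B$ are then the members
of $\Irr(G|\lambda)$ of $p'$-degree, and we have to show that $G/Z$ is a
$p$-group. Let $R=\oh pG$. If $R=1$, then $G=Z$, so we assume that $R>1$.

The Fitting subgroup of $G/Z$ is $RZ/Z$. Hence $\Phi(G/Z)=EZ/Z$ for a normal
$p$-subgroup $E$ of $G$. Suppose that $E>1$. Let $K/EZ=\oh{p'}{G/EZ}$ and let
$H$ be a Hall $p'$-subgroup of $K$. By the Frattini argument, $G=E\norm GH$.
Since $EZ/Z=\Phi(G/Z)$, it follows that $H$ is normal in $G$, and so $H=Z$.
Thus $\oh{p'}{G/E}=ZE/E$. The block of $G/E$ over $\lambda$ inherits the
hypothesis, and it is nilpotent by induction. By Lemma \ref{reduced}, $G/EZ$ is
a $p$-group, and we are done in this case.

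We may therefore assume that $\Phi(G/Z)=1$. By Gasch\"utz's theorems
\cite[III.4.4 and III.4.5]{H}, the group $RZ/Z$ is elementary abelian and has a
complement $X/Z$ in $G/Z$. Then $G=R\rtimes X$, and $\cent XR=Z$ by Lemma
\ref{reduced}. Let $W=\Irr(R)$, viewed as an $\F_pX$-module, so that
$\cent XW=Z$. Let $P\in\syl pX$. We check the hypotheses of Theorem \ref{key}.

Let $v\in\cent WP$, and let $f$ be a block of $X_v$ over $\lambda$ with defect
group $P$. Let $\gamma\in\Irr(f)$ be almost $p$-rational of height zero, so that
$p\nmid\gamma(1)$. Let $\hat v$ be the extension of $v$ to $RX_v$ that is
trivial on $X_v$. Its values are $p$-th roots of unity. By the Clifford
correspondence,
$$\chi=(\hat v\gamma)^G\in\Irr(G|\lambda).$$
This character is almost $p$-rational, and its degree $|X:X_v|\gamma(1)$ is
prime to $p$. By hypothesis, $\chi^0$ is irreducible. Since $R$ acts trivially
on the simple $kG$-modules, the restriction of $\chi^0$ to $X$ is irreducible
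too. Now $\chi_X=\gamma^X$, so
\begin{equation}\label{irred}
(\gamma^0)^X\in{\rm IBr}(X).
\end{equation}
In particular, $\gamma^0$ is irreducible. Since
$|X_v:\oh{p'}{X_v}|\le|X:Z|<|G:Z|$, the block $f$ is nilpotent by induction.
Taking $v=1_R$, we obtain hypothesis (i).

By Theorem \ref{known}(a), $f$ has a unique simple module $S$, and $\dim S$ is
prime to $p$. By Theorem \ref{known}(c), we can choose $\gamma$ above so that
$S$ affords $\gamma^0$. Then $M=S^X$ is simple by \eqref{irred}. Its dimension
is prime to $p$, so its block $b$ has defect group $P$, and $b$ lies over
$\lambda$. By (i), $M$ is the only simple module of $b$. Lemma
\ref{inducing}(c) shows that $f$ is inducing in $X$, which is hypothesis (ii).

By Theorem \ref{key}, $X=P\times Z$. Hence $G/Z$ is a $p$-group.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{known}(a), condition (a) implies (b), and by Theorem
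\ref{main}, condition (c) implies (a). Assume (b), and let $\chi\in\Irr(B)$ be
almost $p$-rational of height zero. Write $G$ for the group and $D$ for a
defect group of $B$. The degrees of the irreducible Brauer characters of $B$
are divisible by $|G:D|_p=\chi(1)_p$. Hence $\chi^0$ has an irreducible
constituent $\varphi$ with $\varphi(1)_p=|G:D|_p$. By Theorem \ref{known}(c),
$\varphi=\psi^0$ for some $p$-rational $\psi\in\Irr(B)$, and $\psi$ has height
zero. Then $\chi(1)=\psi(1)=\varphi(1)$ by (b), and so $\chi^0=\varphi$. This
proves (c).
\end{proof}

\begin{proof}[Proof of Corollary B]
If $B$ is nilpotent with defect group $D$, then $Be$ is a matrix algebra over
$\OO[D/D']$ by Theorem \ref{known}(a). Conversely, suppose that $Be$ is Morita
equivalent to a commutative $\OO$-algebra $A$. Let $\chi\in\Irr(B)$ have height
zero, and let $L$ be a $Be$-lattice affording $\chi$. The $A$-lattice that
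corresponds to $L$ is absolutely irreducible, so it has rank one and its
reduction modulo $J(\OO)$ is simple. Hence $L/J(\OO)L$ is simple. Thus $\chi^0$
is irreducible, and Theorem \ref{main} applies.
\end{proof}

Theorem A has a consequence that can be stated without blocks. It is a relative
form of Thompson's theorem on character degrees and normal $p$-complements
\cite[Corollary 12.2]{Is76}.

\begin{cor}\label{relative}
Let $N$ be a normal subgroup of a finite group $G$ such that $G/N$ is
$p$-solvable and $\oh{p'}{G/N}=1$. Let $\theta\in\Irr(N)$ be $G$-invariant. If
the set $\{\chi(1)/\theta(1)\mid\chi\in\Irr(G|\theta)\}$ contains exactly one
number prime to $p$, then $G/N$ is a $p$-group.
\end{cor}

\begin{proof}
By \cite[Theorem 11.28]{Is76}, we may assume that $N$ is central. Write
$N=N_p\times Z$ and $\theta=\theta_p\times\lambda$, where $N_p\in\syl pN$. Let
$\chi\in\Irr(G|\theta)$ have $p'$-degree. Since $\det\chi$ extends
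$\theta^{\chi(1)}$, some power $\nu$ of $\det\chi$ extends $\theta_p\times1_Z$.
Multiplication by $\nu^{-1}$ is a degree-preserving bijection
$\Irr(G|\theta)\to\Irr(G/N_p|\lambda)$. So we may assume that $N=Z=\oh{p'}G$,
and the result follows from Theorem A and Lemma \ref{reduced}.
\end{proof}

\medskip

The word ``almost'' cannot be removed from Theorem A. For $p=7$, the Frobenius
group of order $21$ has a single block. This block is not nilpotent, but its
$7$-rational irreducible characters are all linear.

Theorem \ref{delta} and the first two assertions of Theorem \ref{key} hold for
every finite group. We needed $p$-solvability in order to lift Brauer
characters, to reduce to a split extension of a self-centralizing normal
$p$-subgroup (modulo $Z$), and to apply Lemma \ref{reduced}. For other groups,
even Corollary \ref{relative} fails. Let $p=3$, $G={\rm SL}(2,13)$ and
$N=\zent G$. The irreducible characters of $G$ over the faithful character of
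$N$ have degrees $6,6,12,12,12,14,14,14$. So $14$ is the only degree prime to
$3$, although $G/N$ is simple. This is consistent with Conjecture F, because
the three characters of degree $14$ form a nilpotent block. Our method gives no
control over the blocks of non-abelian composition factors of order divisible
by $p$, and this is what keeps us from proving the conjecture in general.

\end{document}
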